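# A short proof of the segregation theorem for the Schelling ring with a minority population

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barmpalias, Elwes and Lewis-Pye showed that the one-dimensional Schelling process with minority density ρ segregates completely when the intolerance τ exceeds 1/2 and τ+ρ≠1, and is static in an explicit region with τ≤1/2. We give a short, self-contained proof of their theorem. The hardest part, showing that the process does not get stuck, reduces to a one-step estimate for a single explicit supermartingale. The proof also covers the excluded case τ+ρ=1, and gives complete segregation for every fixed neighbourhood radius w with τ>(w+1)/(2w+1).

## 1. Introduction

### The model

The model goes back to Schelling [4]. Its parameters are positive integers n, w and reals τ, ρ∈(0,1). Each site of the ring $\mathbb Z_n$ holds one agent. Initially the agents are independently of type β with probability ρ, and of type α otherwise. The agent at u is *happy* if at least τ(2w+1) of the agents in [u−w,u+w] have its type.

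At each step an unhappy α and an unhappy β are chosen uniformly and independently. They swap if each would have at least as many neighbours of its own type as before.

A state is *dormant* if all agents of one of the types are happy; the process then stays there forever. A state is *completely segregated* if each type occupies a single arc.

An event holds *with high probability* if, for each ε>0, it has probability at least 1−ε for all large w and all n large in terms of w. The process is *static* if, for each ε>0, with high probability at most εn sites ever change type.

### Previous results

Brandt, Immorlica, Kamath and Kleinberg [3] analysed the case τ=ρ=1/2. Barmpalias, Elwes and Lewis-Pye treated ρ=1/2 with general τ in [1], and ρ<1/2 in [2].

To state the main theorem of [2], define, for 0<τ≤1/2 and with $0^0=1$,

$$r(\tau)=\frac{(1-\tau)^{2-2\tau}}{2(1/2-\tau)^{1-2\tau}}=\frac{(1+y)^{1+y}}{4y^y},\qquad y=1-2\tau .$$

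Since $\frac{d}{dy}\log r=\log(1+1/y)>0$, the function r is strictly decreasing in τ. Also r(1/2)=1/4. The constants $\kappa_0\approx0.353$ and $\lambda_0\approx0.4115$ of [2] are the solutions of $r(\kappa_0)=1/2$ and $r(\lambda_0)=\lambda_0$.

**Theorem A** ([2, Theorem 1.2]). *If τ>1/2, ρ<1/2 and τ+ρ≠1, then with high probability the process reaches complete segregation. For τ,ρ≤1/2, the process is static under each of the following conditions:*

1. $\tau\le\lambda_0$ *and* $\rho\le\lambda_0$;
2. $\tau\le\kappa_0$ *and* $\rho<1/2$;
3. $\rho\le1/4$;
4. $2\rho(1-2\kappa_0)+\tau+\kappa_0<1$.

The restriction τ≤1/2 in condition 4 is implicit in [2]. It is needed, since (τ,ρ)=(0.6,0.05) satisfies the inequality but segregates completely.

I know of no proof other than that of [2], which for τ>1/2 has three parts:

- a counting argument that excludes dormant states when τ+ρ>1;
- a long analysis of an expanding "infected area" when τ+ρ<1, using incubators, bogus swaps, anomalous nodes, random-walk couplings, several stopping times and two supermartingales, one of them not adapted to the stages of the process;
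- four lemmas that construct a path from any state to a dormant or completely segregated one.

### What is new

We prove the following two theorems, and deduce Theorem A in Section 5.

**Theorem 1.** *Fix w≥1, τ>(w+1)/(2w+1) and ρ∈(0,1). The process reaches complete segregation with probability 1−O(1/log n). The implied constant depends only on w and ρ.*

**Theorem 2.** *Let τ,ρ≤1/2. The process is static if* (a) *ρ<r(τ), or* (b) *ρ=r(τ) and τ>3/8.*

The main simplification is Proposition 4, which replaces the first two parts above. It makes no distinction according to τ+ρ, or between majority and minority. The third part is replaced by one extremal argument, Lemma 5. The constant in Theorem 1 is exponential in w, and I have not tried to optimise the rate; Theorem A asserts none.

Theorem 2(a) uses the stable-interval method of [1, 2]. A union bound replaces the laws of large numbers and the rare-event comparison lemma used there.

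Theorem 2(b) is needed only for two points in Theorem A, namely $(\tau,\rho)=(\lambda_0,\lambda_0)$ and (1/2,1/4). The argument in the arXiv version of [2] requires ρ<r(τ), so it does not reach these points. We treat them by sprinkling, a standard device in percolation theory.

Besides Stirling's formula and the inequalities of Markov and Chebyshev, we use three textbook facts.

- A nonnegative supermartingale with deterministic initial value $M_0$ ever reaches level a>0 with probability at most $M_0/a$.
- A finite Markov chain almost surely enters a closed communicating class and visits all its states.
- (Hoeffding.) A sum of N independent indicators exceeds its mean by t or more with probability at most $e^{-2t^2/N}$. The same bound holds for the lower tail.

## 2. Notation and two observations

Two sites are *neighbours*, written u∼v, if their distance is between 1 and w. Let A and B be the sets of sites holding α's and β's. For a set X of sites, let $d_X(u)$ be the number of neighbours of u in X. An agent is happy exactly when it has at least

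$$K=\lceil\tau(2w+1)\rceil-1$$

neighbours of its own type. In Theorem 1 we have K≥w+1, and in Theorem 2 we have K≤w.

Call a site u *poor* if $d_A(u)<K$ and *rich* otherwise, whoever occupies it. Thus an α is unhappy exactly when its site is poor.

**Gain.** If the α at u swaps with the β at v, each agent's number of like neighbours changes by

$$g(u,v)=d_A(v)-d_A(u)-\mathbf 1_{u\sim v}.$$

So a chosen pair swaps exactly when g≥0. Let H be the number of unordered pairs of neighbours of different types; this is the mixing index of [2]. Then 0≤H≤wn, and a swap lowers H by 2g. In particular H never increases. Call a swap of two unhappy agents *strict* if g≥1.

**Walls.** A *wall* is a pair (u,v) of consecutive sites, in either order, with u∈A and v∉A. For any set A, every wall satisfies

$$d_A(u)\le d_A(v).\tag{1}$$

Indeed, in passing from u to v we gain the α-neighbour u and lose at most one α-neighbour.

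## 3. Complete segregation

In this section K≥w+1 and n is large in terms of w. Call a β *eager* if its site is rich. This is essentially the notion of a "very unhappy" node in [2]. An eager β has at most 2w−K<K like neighbours, so it is unhappy. The formula for g gives:

> (∗) An eager β has a strict swap with every unhappy α that is not its neighbour.

We shall count local patterns, called seeds, each of which guarantees an unhappy α. Whenever seeds are scarce, a positive fraction of the β's are eager, so H falls at a constant rate. This can go on for only O(n) steps in total, whereas destroying all the seeds takes order n log n such steps, as in coupon collecting.

### Seeds

Call a site v a *seed* if

$$d_{A\setminus[v,u)}(u)<K\qquad\text{for every }u\in[v,v+w).$$

In words, each such u would be poor if the arc [v,u) were filled with β's. Seeds generalise the long β-blocks used in [2]. If $[v-w,v)\subseteq B$, then v is a seed, because the w sites to the left of each u above lie outside $A\setminus[v,u)$.

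Let Z be the number of seeds and R the number of eager β's.

**Lemma 3.**

(a) *If A≠∅ and Z>0, then some α is unhappy.*

(b) *A seed v remains a seed unless an α moves to one of the 3w sites of [v−w,v+2w).*

(c) *|B|≤Z+wR.*

*Proof.* (a) Let u be the first site of A at or after a seed v. If u∈[v,v+w), then u is poor because $A\setminus[v,u)=A$. Otherwise the w sites to the left of u lie in B, so $d_A(u)\le w<K$.

(b) The definition involves only those 3w sites, and it is preserved when A shrinks.

(c) It suffices to show that v∈B is a seed if [v,v+w) contains no eager β. Put $f(u)=d_{A\setminus[v,u)}(u)$. We prove f(u)<K by induction along [v,v+w).

If u∈B, then $f(u)\le d_A(u)<K$. If u∈A, then u≠v, and (u,u−1) is a wall for the set $A\setminus[v,u)$. By (1),

$$f(u)\le d_{A\setminus[v,u)}(u-1)=f(u-1)<K.\qquad\blacksquare$$

### The process does not get stuck

**Proposition 4.** *Let $m\ge4w^2$. Start from a state with A≠∅, |B|≥2m and Z≥m. The probability of ever reaching a state in which all α's are happy is at most*

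$$\frac{9w^4n}{m\log(m/(3w))}.$$

*Proof.* Define

$$\varphi(z)=\max\Big\{0,\ \log\frac m{z+3w}\Big\},\qquad M=\varphi(Z)+\frac{9w^3}{m}H .$$

We claim that M is a supermartingale. Fix a non-dormant state and condition on the chosen α. The β is uniform among the unhappy β's. So it suffices to show that the changes in M, summed over all choices of the β, total at most 0.

Let Z′ be the number of seeds after the step. By Lemma 3(b), Z′≥Z−3w. If Z≥m, then φ(Z′)=0, so M cannot increase. Suppose now that Z<m.

*The first term.* By Lemma 3(b), at most 3wZ choices of the β give Z′<Z. Each of them raises φ by at most

$$\log\frac{Z+3w}{Z'+3w}\le\log\frac{Z+3w}{Z}\le\frac{3w}Z .$$

The total increase is therefore at most $9w^2$.

*The second term.* Since |B| is conserved, Lemma 3(c) gives R≥m/w. By (∗), at least m/w−2w≥m/(2w) choices of the β give a strict swap, and each lowers H by at least 2. The total decrease of the second term is therefore at least

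$$\frac{9w^3}m\cdot2\cdot\frac m{2w}=9w^2 .$$

This proves the claim.

We have M≥0 always, and $M\le9w^4n/m$ initially. If all α's are happy, then Z=0 by Lemma 3(a), so M≥log(m/(3w)). The maximal inequality finishes the proof. ∎

### If it does not get stuck, it segregates

**Lemma 5.** *If |A|,|B|>4w+1, the process almost surely reaches a dormant or completely segregated state.*

*Proof.* Let $\mathcal C$ be a closed communicating class with these population sizes and no dormant state. We must show that it contains a completely segregated state. Since H never increases, it is constant on $\mathcal C$. So no state of $\mathcal C$ admits a strict swap.

For any site v, the sites at distance more than 2w from v form an arc containing both types. This arc therefore contains a wall, which we call *far from v*.

*Step 1: in every state of $\mathcal C$, both agents at every wall are unhappy.* By symmetry between the types, it suffices to consider the α.

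By (1), every wall contains an unhappy α or an eager β. Suppose the α at a wall (u,v) is happy, so that the β at v is eager. By (∗), every eager β is a neighbour of every unhappy α. An unhappy α exists, so all unhappy α's and all eager β's lie within distance 2w of v. A wall far from v then contains neither, a contradiction.

*Step 2: for every wall (u,v), the β at v can swap with the α at some wall (u′,v′) with u′≠u.* Take (u′,v′) far from v. By (1),

$$g(u',v)+g(u,v')=\big(d_A(v)-d_A(u)\big)+\big(d_A(v')-d_A(u')\big)\ge0 .$$

All four agents are unhappy and no swap is strict, so neither gain is positive. Hence both gains are zero, and the swap of u′ with v is allowed.

*Step 3: slide a longest run,* as in [2]. Among all states of $\mathcal C$ and all runs [a,b] of α's in them, choose a longest run. Subject to this, make the run of β's starting at b+1 as short as possible. Suppose this state is not completely segregated.

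By Step 2 we can move an α to b+1 from a site u′≠b that is an end of a run. If u′∉[a,b], our run gets longer. Otherwise u′=a, and the run shifts to [a+1,b+1]. It then either merges with the next run of α's or is followed by a shorter run of β's. Each case contradicts our choice. ∎

### Proof of Theorem 1

Take $m=\rho^wn/3$. Initially each site is a seed with probability at least $\rho^w$, so Z and |B| both have mean at least 3m. Both have variance O(n), since each is a sum of n indicators with bounded range of dependence. By Chebyshev's inequality, the hypotheses of Proposition 4 and Lemma 5 hold with probability 1−O(1/n).

By Proposition 4, the probability that all α's are ever simultaneously happy is O(1/log n). Exchanging the types, and replacing ρ by 1−ρ, gives the same bound for the β's. So a dormant state is reached with probability O(1/log n), and Lemma 5 completes the proof. ∎

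## 4. The static regime

Now τ,ρ≤1/2, so K≤w. An unhappy α has $d_A\le w-1$ and an unhappy β has $d_A\ge w+1$. So every chosen pair makes a strict swap, and the process terminates.

Write $A_0,B_0$ for the initial sets and $A_\infty$ for the final set of α-sites. In this section o(1) refers to w→∞, uniformly for n large in terms of w.

Let V be the set of sites that an α ever leaves. A site outside V that changes type lies in $A_\infty\setminus A_0$, and

$$|A_\infty\setminus A_0|=|A_0\setminus A_\infty|\le|V|.$$

So at most 2|V| sites ever change type. By Markov's inequality, it suffices to prove $\mathbb E|V|/n=o(1)$.

### Stable windows

A *window* is an arc of w+1 sites. Following [1], call it *stable* if it contains at least K+1 α's. The next lemma is essentially from [1].

**Lemma 6.** *Suppose that at some time an arc J contains no poor site, and begins and ends with stable windows. Then no α leaves J afterwards.*

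*Proof.* Every site of J has at least K neighbours in A∩J. For sites in the two end windows this follows from stability. Every other site is rich and has all its neighbours in J. This property makes every α in J happy, and it persists as long as no α leaves J. ∎

Put p=1−ρ, and let q be the probability that a given site is initially poor. Define

$$b(x)=\binom{w+1}{K+1}x^{K+1}(1-x)^{w-K}.$$

A window is initially stable with probability at least b(p). Since p≥1/2, the point probabilities of Bin(2w,p) increase up to w. Hence

$$q\le w\binom{2w}Kp^K\rho^{2w-K},\qquad\text{while}\qquad b(p)\ge\frac12\binom wKp^K\rho^{w-K}.$$

We have $\binom{2w}K\big/\binom wK=\binom{2w}w\big/\binom{2w-K}w$ and w−K=yw+O(1), where y=1−2τ. Stirling's formula therefore gives

$$\frac q{b(p)}\le\frac{2w(4\rho)^w}{\binom{2w-K}{w}}=\Big(\frac\rho{r(\tau)}+o(1)\Big)^w.\tag{2}$$

### Sheltered sites

Both parts of Theorem 2 use the following construction. Suppose the sites carry independent data, and that a window is declared *good* according to the data within distance w of it. Suppose each window is good with probability at least s, where q/s is exponentially small in w.

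Put ℓ=⌈w/s⌉ and L=(3w+1)ℓ, so that Lq=o(1). Given a site z, cut each of [z−L,z) and (z,z+L] into ℓ arcs of length 3w+1. The middle windows of these arcs are good independently of one another.

Call z *sheltered* if it has a good middle window on each side and no site of [z−L,z+L] is initially poor. Then

$$\mathbb P(z\text{ is not sheltered})\le2(1-s)^\ell+(2L+1)q=o(1).\tag{3}$$

### Proof of Theorem 2(a)

Let "good" mean initially stable, and take s=b(p). By (2), q/s is exponentially small. By Lemma 6, no sheltered site belongs to V. So (3) gives $\mathbb E|V|/n=o(1)$. ∎

### Proof of Theorem 2(b)

Here (2) gives only $q/b(p)\le e^{o(w)}$. We gain an exponential factor by letting the first δn or so swaps create extra stable windows.

Since $\rho=r(\tau)$ and $\tau>3/8>\kappa_0$, we have 1/4≤ρ<1/2. Hence p<2τ and 1+ρ<4τ. Fix any δ>0 small enough that

$$p':=1-\rho e^{-\delta}<2\tau\qquad\text{and}\qquad1+\rho+\delta<4\tau .$$

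**Sprinkling.** Let $\xi_1,\xi_2,\dots$ be uniform sites and let T be Poisson with mean δn, all independent of each other and of $A_0$. At step t, choose the β at $\xi_t$ if that site holds an unhappy β. Otherwise choose a uniform unhappy β afresh. The resulting choice is uniform, so this realises the process.

The set $S=\{\xi_1,\dots,\xi_T\}$ is independent of $A_0$ and contains each site independently with probability $1-e^{-\delta}$. Call a window *good* if

1. exactly K+1 of its sites lie in $A_0\cup S$, and
2. each of its sites has fewer than K neighbours in $B_0$.

The first condition has probability b(p′). Condition on it, and on which K+1 sites are involved. The initial types are still independent, and each of these K+1 sites lies in $B_0$ with probability (p′−p)/p′≤δ.

A site of the window has w neighbours inside the window and w outside. Its expected number of neighbours in $B_0$ is thus at most

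$$(w-K)+\delta w+\rho w=K-(4\tau-1-\rho-\delta)w+O(1).$$

By Hoeffding's inequality and a union bound, the second condition holds with conditional probability 1−o(1). So we may take s=b(p′)/2.

The function ψ(x)=2τ log x+(1−2τ)log(1−x) is strictly increasing on (0,2τ), and

$$b(p')/b(p)=\exp\big(w(\psi(p')-\psi(p))+O(1)\big).$$

So q/s is exponentially small, and (3) applies.

Let D be the set of sites that an α leaves during the first T steps. Then |D|≤T.

**A sheltered site z at distance more than L from D is not in V.** If the process terminates within T steps, this is clear, since V=D.

Otherwise, let J be the arc spanned by a good middle window on each side of z. No α leaves [z−L,z+L] by time T, so until then no site of J loses an α-neighbour. Hence J contains no poor site at time T. Also, each β in the two good windows stays unhappy during this period for as long as it remains in place. Those on sites of S have therefore been replaced by α's by time T. Both windows are then stable, and Lemma 6 applies.

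**Few sites are within distance L of D.** Let $D^+$ be the set of sites within distance w of D, and put η=1/2−ρ>0. Call a site u *typical* if $d_{A_0}(u)\ge(1+\eta)w$. The mean of $d_{A_0}(u)$ is (1+2η)w, so u is atypical with probability at most $e^{-\eta^2w}$.

A typical site in D was poor when an α left it, so at least ηw of its neighbours lie in D. Every site within distance w of it thus has at least ηw sites of D within distance 2w. By double counting, at most (4w+1)|D|/(ηw)≤5T/η sites have this property. Therefore

$$\mathbb E|D^+|\le\big(5\delta/\eta+(2w+1)e^{-\eta^2w}\big)n.$$

In each maximal arc of $D^+$, the first site that an α left had not yet lost an α-neighbour, so it was initially poor. The expected number of these arcs is thus at most qn. Extending each arc by L in both directions adds at most 2Lqn sites in expectation, and covers every site within distance L of D.

Combining these two claims with (3) gives $\mathbb E|V|/n\le5\delta/\eta+o(1)$. Since δ can be taken arbitrarily small, the process is static. ∎

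## 5. Deduction of Theorem A

If τ>1/2, then τ>(w+1)/(2w+1) for all large w. So Theorem 1 gives the first assertion.

Now let τ,ρ≤1/2. Since r is strictly decreasing, each of conditions 1–3 implies ρ<r(τ), except at the points $(\lambda_0,\lambda_0)$ and (1/2,1/4). Theorem 2(b) covers these two points, and Theorem 2(a) covers the rest.

Condition 4 says that (τ,ρ) lies strictly below the line through $(\kappa_0,1/2)$ and (1/2,1/4). Both points are on the graph of r. If $\tau<\kappa_0$, then ρ≤1/2<r(τ). If $\tau\ge\kappa_0$, then ρ<r(τ) because r is concave. Indeed, by the Cauchy–Schwarz inequality,

$$\frac1r\,\frac{d^2r}{dy^2}=\Big(\int_y^{y+1}\frac{dt}t\Big)^2-\int_y^{y+1}\frac{dt}{t^2}\le0 .$$

In both cases Theorem 2(a) applies. ∎
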